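\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\ub}{\bar u}
\newcommand{\TV}{\|\nabla K\|_{\rm TV}}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bq}{\mathbf{q}}

\title[Non-uniqueness with irregular kernels]{Well-posedness and non-uniqueness for aggregation-diffusion equations with irregular kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $\p_tu=\Delta u^m+\nabla\cdot(u\nabla K*u)$ for bounded kernels of bounded variation. Our main result is that the top-hat kernel produces non-uniqueness. On a circle whose length is commensurate with the sensing radius $R$, all $R$-periodic initial measures determine a unique solution if and only if $1<m\le3$. For every other $m>0$, including linear diffusion, a single datum gives rise to a continuum of smooth positive solutions. For $m>3$ this datum is H\"older continuous and of arbitrarily small mass. On the whole line we obtain non-uniqueness with finite mass for $m=1$ and for $m>3$. In the other direction, for $m>1$ and in any dimension, we construct global bounded solutions of $n$-species systems without symmetry, detailed balance or smallness. We prove weak-strong uniqueness for $1<m\le3$, and uniqueness for all bounded data in a smaller range, which is $1<m\le2$ in one dimension.
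\end{abstract}

\maketitle

\section{Introduction}

In many models of animal movement and cell adhesion, individuals diffuse and drift along the gradient of an averaged density. Linear diffusion is common in ecology \cite{PL,GHLP}, and porous medium diffusion is used when crowding matters \cite{TBL,CMSTT}. We consider, for $m>0$, the scalar equation
\begin{equation}\label{eq}
\p_tu=\Delta u^m+\nabla\cdot(u\,\nabla K*u),\qquad u(0)=u_0\ge0,
\end{equation}
and its version for $n$ species,
\begin{equation}\label{sys}
\p_tu_i=D_i\Delta u_i^m+\nabla\cdot\Big(u_i\sum_{j=1}^n\nabla K_{ij}*u_j\Big),\qquad D_i>0 .
\end{equation}
The model kernel is the one-dimensional top-hat
\begin{equation}\label{tophat}
K=-\frac{\alpha}{2R}\mathbf 1_{[-R,R]},\qquad Ju:=\p_xK*u=-\frac{\alpha}{2R}\big(u(\cdot+R)-u(\cdot-R)\big),
\end{equation}
with $R>0$ and $\alpha\ne0$. Its drift $Ju$ is no more regular than $u$.

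For $m=1$, Carrillo, Salmaniw and Skrzeczkowski \cite{CSS} proved global existence and uniqueness of strong solutions for symmetric bounded kernels of bounded variation, under detailed balance in the case of systems. They ask whether this theory extends to $m\ne1$, and they point out that no example of non-uniqueness was known even for $m=1$. The purpose of this work is to address both questions. For $1<m\le2$ in one dimension the theory extends, and needs no structural condition. For $m>3$ the top-hat equation is ill-posed for continuous data. For $m\le1$ it is ill-posed for singular data.

We recall the closest results. With linear diffusion, smooth kernels are treated in \cite{GHLP}, positive definite ones in \cite{JPZ}, and heterogeneous systems in \cite{MMR}. Uniqueness of weak solutions for positive semidefinite kernels was recently proved in \cite{JNS}. With degenerate diffusion, uniqueness is known for smooth kernels \cite{BS} and for kernels as singular as the Newtonian one \cite{BRB,CLM}, in the Newtonian case even for measure data \cite{LM}. These proofs use that a bounded density generates a Lipschitz or log-Lipschitz drift, which is false for \eqref{tophat}. Non-uniqueness is known for a local cross-diffusion system \cite{CJSY} and for the Keller--Segel system in dimensions $3\le d\le9$ \cite{LP}. The latter work follows the programme of Jia and \v Sver\'ak \cite{JS} and Vishik \cite{Vi} (see also \cite{ABC}), in which non-uniqueness comes from an instability whose rate is not integrable at $t=0$. We use the same principle.

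Let us say what is sharp and what is not. The exponents $1$ and $3$ are sharp for $R$-periodic data on the circle, and the endpoints are decided. For general bounded data, in the part of the range $1<m\le3$ outside \eqref{range} below, we prove only weak-strong uniqueness. We do not prove existence for general data when $m<1$.

Section \ref{s:main} states the results, and Section \ref{s:scalar} proves existence and uniqueness for \eqref{eq}. Sections \ref{s:torus} and \ref{s:line} treat the top-hat kernel on the circle and on the line. Section \ref{s:sys} covers systems.

\section{Main Results}\label{s:main}

\subsection{Hypotheses}
The domain $\Omega$ is $\R^d$ or a torus $\T_L^d=\R^d/L\Z^d$. We assume:
\begin{itemize}
\item[\textbf{H1}] $K\in L^1(\Omega)\cap L^\infty(\Omega)$;
\item[\textbf{H2}] $K\in{\rm BV}(\Omega)$, so that $\|\nabla K*f\|_p\le\TV\|f\|_p$ for $1\le p\le\infty$.
\end{itemize}
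Here $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Solutions are understood in the sense of Definition \ref{def}.

\subsection{Statement of Main Results}

\begin{theorem}[Global existence]\label{T1}
Let $m>1$ and assume \textup{\textbf{H1}--\textbf{H2}}. For every nonnegative $u_0\in L^1\cap L^\infty(\Omega)$, equation \eqref{eq} has a global bounded solution.
\end{theorem}

\begin{theorem}[Uniqueness]\label{T2}
Assume \textup{\textbf{H1}--\textbf{H2}}.
\begin{enumerate}
\item[(i)] If $1<m\le3$, a bounded solution with gradient in $L^1(0,T;L^\infty(\Omega))$ is the only bounded solution with its initial datum.
\item[(ii)] Suppose that
\begin{equation}\label{range}
1<m<\frac{d+7}{d+3},\qquad\text{or}\qquad d=1,\ m=2 .
\end{equation}
Then the solution in Theorem \ref{T1} is unique, and $\|\nabla u(t)\|_\infty\le C_Tt^{-1/2}$ for $t\le T$.
\end{enumerate}
\end{theorem}

The next two theorems are the principal ones. On the circle $\T_L$ we assume that $0<R<L/2$ and that $R/L$ is rational, with reduced denominator $N\ge3$. We put $\rho=L/N$ and $\zeta(x)={\rm dist}(x,\rho\Z)$. A function on $\T_L$ is $R$-periodic exactly when it is $\rho$-periodic.

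\begin{theorem}[Sharp exponents for the top-hat kernel]\label{T3}
Let $\Omega=\T_L$ and let $K$ be given by \eqref{tophat}.
\begin{enumerate}
\item[(i)] If $1<m\le3$, every nonnegative $R$-periodic measure is the datum of exactly one solution.
\item[(ii)] Consider any of the following cases:
\begin{enumerate}
\item[(a)] $m>3$ and $u_0=M\zeta^\beta$, with $\frac1{m-2}<\beta<\frac2{m-1}$ and $M>0$;
\item[(b)] $m=1$ and $u_0=M\sum_{k=0}^{N-1}\delta_{k\rho}$, with $M$ sufficiently large;
\item[(c)] $0<m<1$ and $u_0=M\zeta^\beta$, with $-1<\beta<-\frac1{2-m}$ and $M>0$.
\end{enumerate}
For every sufficiently small $T>0$ there is a continuum of solutions with datum $u_0$, all smooth and positive on $(0,T]\times\T_L$. In case \textup{(a)} they are continuous up to $t=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Non-uniqueness on the line]\label{T4}
Let $\Omega=\R$ and let $K$ be given by \eqref{tophat}, with any $R>0$ and $\alpha\ne0$.
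\begin{enumerate}
\item[(i)] If $m=1$, some finite positive combination of Dirac masses is the datum of two different solutions on an interval $(0,T]$, both smooth and positive.
\item[(ii)] If $m>3$, some continuous $u_0\ge0$ in $L^1\cap L^\infty(\R)$, with finite second moment, is the datum of two different global bounded solutions.
\end{enumerate}
\end{theorem}

In case (a) all the solutions satisfy the dissipation identity for the free energy $\frac1{m-1}\int u^m+\frac12\int u\,K*u$ on $[0,T]$, so the gradient flow structure does not select one of them. Functions of one variable show that Theorem \ref{T3}(ii) also holds on $\T^d_L$ when $K$ is a multiple of the indicator of $[-R,R]^d$.

We now explain the exponents. Around a constant density $\ub$, the mode $e^{i\xi x}$ grows at rate
\[
-m\ub^{m-1}\xi^2+\tfrac\alpha R\,\ub\,\xi\sin(\xi R).
\]
When $\ub^{2-m}$ is large, the maximum over $\xi$ is comparable to $\ub^{3-m}$. An $R$-periodic solution $\ub$ of the pure diffusion equation has zero drift, so it solves \eqref{eq}. One expects it to be unique when $\max_x\ub^{3-m}$ is integrable at $t=0$. For $1<m\le3$ this follows from the smoothing effect. It can fail for $m\le1$ at a peak, and for $m>3$ at a point of vacuum that is being filled.

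To prove non-uniqueness we remove the oscillation of the unstable modes by a gauge transformation. What remains is a Schr\"odinger operator close to a harmonic oscillator. Its spectral gap dominates all errors, and this gives an invariant cone of growing perturbations for the nonlinear equation. On the line we localise these solutions when $m>3$. When $m=1$ we use an exact reduction to the Volterra lattice.

\section{The Scalar Equation}\label{s:scalar}

\subsection{Preliminaries}
We write $Q_T=(0,T)\times\Omega$ and $b=\nabla K*u$.

\begin{definition}\label{def}
A \emph{bounded solution} on $[t_0,T]$ is a distributional solution of \eqref{eq} with $0\le u\in L^\infty(t_0,T;L^1\cap L^\infty(\Omega))$ and $\nabla u^m\in L^2((t_0,T)\times\Omega)$. Then $\p_tu\in L^2(t_0,T;H^{-1})$, and values at fixed times refer to the representative in $C([t_0,T];H^{-1})$. A \emph{solution with datum} $u_0$, where $u_0$ may be a measure, is a bounded solution on $[\delta,T]$ for every $\delta>0$ that tends to $u_0$ in distributions as $t\to0$.
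\end{definition}

Suppose that $\Omega$ is a torus, $K$ is smooth, and $u_0$ is smooth and positive. The mass then bounds all spatial derivatives of $b$, so the maximum principle keeps $u$ between two positive constants on bounded time intervals. Classical theory \cite{LSU} gives a global smooth solution, which we call \emph{regular}. In the estimates below, the constants depend on $K$ and $u_0$ only through upper bounds for $\|K\|_\infty$, $\TV$, $\|u_0\|_1$ and $\|u_0\|_\infty$, and they stay bounded as $L\to\infty$.

For $m\ge1$ and $u,v\ge0$ we often use
\begin{equation}\label{diss}
\cD:=(u^m-v^m)(u-v)\ge\max(u,v)^{m-1}(u-v)^2 .
\end{equation}

\subsection{Apriori estimates}
As in \cite{CSS}, we use \textbf{H2} for small values of $u$ and \textbf{H1} for large values. Nonlinear diffusion makes the second contribution small without help from a free energy.

\begin{lemma}\label{L:apriori}
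If $m>1$, regular solutions satisfy $\|u\|_{L^\infty(Q_T)}+\|\nabla u^m\|_{L^2(Q_T)}\le C_T$.
\end{lemma}

\begin{proof}
Fix $k\ge\max(1,\|u_0\|_\infty)$ with $k^{m-1}\ge(\|K\|_\infty+2)\|u_0\|_1$, and set
\[
G=\int_{\{u>k\}}|\nabla u|,\qquad E=\int_{\{u>k\}}u^{m-2}|\nabla u|^2 .
\]
By the Cauchy--Schwarz inequality, $G^2\le k^{1-m}\|u_0\|_1E$. Writing $b=\nabla K*\min(u,k)+K*\nabla(u-k)_+$ gives
\begin{equation}\label{bsplit}
\|b\|_\infty\le k\TV+\|K\|_\infty G .
\end{equation}
Let $h\ge0$ vanish on $[0,k]$ and satisfy $h''(s)=1/s$ for $s>k$, with $h'(k)=0$. Then
\[
\ddt\int h(u)\le-E+\|b\|_\infty G\le-2G^2+k\TV G .
\]
Hence $G$ is bounded in $L^2(0,T)$, and so is $\|b\|_\infty$.

Let $z=(u-k)_+$ and $p\ge2$. Since $mu^{m-1}\ge1$ on $\{u>k\}$,
\[
\ddt\int z^p\le\frac{p(p-1)}4\|b\|_\infty^2\int_{\{u>k\}}z^{p-2}u^2\le C_p\|b\|_\infty^2\Big(1+\int z^p\Big).
\]
By Gr\"onwall's lemma and \textbf{H2}, the functions $u$, $b$ and $ub$ are bounded in $L^\infty(0,T;L^p)$ for every finite $p$.

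For $l\ge k$ let $\mu(l)$ be the measure of $\{u>l\}\subset Q_T$. Test the equation with $(u-l)_+$ and use the parabolic Sobolev inequality. For $l'>l$ this gives
\[
(l'-l)^2\mu(l')^{\frac d{d+2}}\le C\iint_{\{u>l\}}|ub|^2\le C\mu(l)^{1-\frac2p}.
\]
With $p>d+2$, Stampacchia's iteration lemma bounds $u$. Testing with $u^m$ then bounds $\nabla u^m$.
\end{proof}

In Section \ref{s:line} we need a bound that does not depend on the mass.

\begin{lemma}\label{L:short}
Let $d=1$ and $m>1$. If a regular solution has $u_0<k$, then $u\le3k$ on $[0,T_0]$, where $T_0>0$ depends only on $k$, $m$ and a bound for $\TV$.
\end{lemma}

\begin{proof}
By continuity it suffices to argue on an interval $[0,t_1]\subset[0,T_0]$ on which $u\le4k$. There $|b|\le B:=4k\TV$. Choose $r_0$ with $2mk^{m-1}>6Br_0$, and then $T_0$ with $r_0>6BT_0$. Put
\[
\omega(t,r)=kr+(1+t/T_0)\,kr_0\,(1-e^{-r/r_0}),\qquad\text{so that } k\le\omega_r\le3k .
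\]
Suppose that $\int_y^xu-\omega(t,x-y)$ is positive for some real $x>y$. The mean of $u$ is less than $k$, so this function has a positive maximum, at which $t>0$ and $r=x-y>0$. There $u(x)=u(y)=\omega_r$, and both $u_x(x)$ and $-u_x(y)$ are at most $\omega_{rr}$. Hence $\omega_t\le2m\omega_r^{m-1}\omega_{rr}+2B\omega_r$, which implies
\[
\frac{r_0}{T_0}(1-e^{-r/r_0})+\frac{2mk^{m-1}}{r_0}e^{-r/r_0}\le6B .
\]
This contradicts the choice of $r_0$ and $T_0$. Therefore $u\le\omega_r(t,0)\le3k$.
\end{proof}

\subsection{Existence of bounded solutions (proof of Theorem \ref{T1})}\label{ss:ex}
Approximate $K$ in $L^1$ by smooth kernels and $u_0$ in $L^1_{loc}$ by smooth positive data, keeping the four norms above bounded. If $\Omega=\R^d$, take the kernels compactly supported and work on tori with $L\to\infty$.

By Lemma \ref{L:apriori}, the flux $F=\nabla u^m+ub$ of the regular solutions is bounded in $L^2(Q_T)$. By \eqref{diss} and the equation,
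\[
\int_0^{T-\tau}\|u(t+\tau)-u(t)\|_{m+1}^{m+1}\,{\rm d}t\le2\tau\|F\|_{L^2(Q_T)}\|\nabla u^m\|_{L^2(Q_T)} .
\]
Spatial translates are controlled by $|u(x)-u(y)|^m\le|u^m(x)-u^m(y)|$. A subsequence therefore converges almost everywhere, boundedly, and in distributions at each time. The drifts converge weakly-$*$ in $L^\infty$, so the limit is a bounded solution. It inherits the bounds of Lemmas \ref{L:apriori} and \ref{L:short}. \qed

\subsection{Higher order estimates}
The range $m-1<4/(d+3)$ also appears in the Lipschitz estimates of \cite{DS}, which use Bernstein's method. We have only one derivative of the drift, so we double the variables as in \cite{IL,KNV}.

\begin{lemma}\label{L:lip}
Assume \eqref{range}. Let $0<u\le H$ be a smooth periodic solution of $u_t=\Delta u^m+\nabla\cdot(ub)$ on $[0,\tau]$, where $b$ is any smooth field with Lipschitz constant $B$ in $x$. Then
\[
\|\nabla u(\tau)\|_\infty^2\le C(d,m)H^{3-m}(B+1/\tau).
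\]
\end{lemma}

\begin{proof}
Choose $\vartheta\in(0,1)$ with $(d-1)(m-1)\le4(1-\vartheta)(2-m)$. Let $\Lambda^2=CH^{3-m}(B+1/\tau)$ and $r_0=2H/(\vartheta\Lambda)$, with $C$ so large that
\begin{equation}\label{Lam}
mH^{m-2}\Lambda/r_0>1/\tau+(2d+1)B .
\end{equation}
Put $\omega_0(t,r)=\frac{\Lambda\tau}t\big(r-\frac{r^2}{2r_0}\big)$. Let $\Theta$ be the supremum of $(u(t,x)-u(t,y))/\omega_0(t,r)$ over $0<t\le\tau$ and $0<r=|x-y|\le\vartheta r_0$. It suffices to show that $\Theta\le1$, so suppose $\Theta>1$.

The quotient tends to zero as $t\to0$, and is at most $1$ when $r=\vartheta r_0$. Its limit as $r\to0$ is less than $\Theta$, because
\[
u(x+re/2)-u(x-re/2)=re\cdot\nabla u(x)+O(r^3)
\]
while $\p_r^2\omega_0<0$. So $\Theta$ is attained with $0<r<\vartheta r_0$. Write $\omega=\Theta\omega_0$, $e=(x-y)/r$, $u^+=u(t,x)$ and $u^-=u(t,y)$. At this point
\[
u^+-u^-=\omega,\qquad\nabla u(x)=\nabla u(y)=\omega_re,\qquad u_t(x)-u_t(y)\ge-\omega/t\ge-u^+/t .
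\]

With $a(s)=ms^{m-1}$, the equation reads
\[
u_t=a(u)\Delta u+a'(u)|\nabla u|^2+b\cdot\nabla u+u\nabla\cdot b .
\]
Let $a^\pm=a(u^\pm)$. Apply the second order condition for a maximum in the direction $(\sqrt{a^+}e,-\sqrt{a^-}e)$, and in the directions $(\sqrt{a^+}e_i,\sqrt{a^-}e_i)$ for an orthonormal basis $(e_i)$ of $e^\perp$. Summing gives
\[
a^+\Delta u(x)-a^-\Delta u(y)\le a^+\omega_{rr}+(d-1)\big(\sqrt{a^+}-\sqrt{a^-}\big)^2\omega_r/r .
\]
Set $S=\int_{u^-}^{u^+}s^{m-3}{\rm d}s$. The Cauchy--Schwarz inequality and $\omega\le r\omega_r/(1-\vartheta)$ bound the last term by
\[
\frac{(d-1)m(m-1)^2}{4(1-\vartheta)}\,\omega_r^2S .
\]
By the choice of $\vartheta$, this is absorbed by
\[
(a'(u^+)-a'(u^-))\,\omega_r^2=-m(m-1)(2-m)\,\omega_r^2S .
\]
The drift terms contribute at most $Br\omega_r+2dBu^+\le(2d+1)Bu^+$. Since $a^+\ge mH^{m-2}u^+$, we arrive at
\[
-\frac{u^+}t\le-mH^{m-2}u^+\frac{\Lambda\tau}{r_0t}+(2d+1)Bu^+,
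\]
which contradicts \eqref{Lam}.
\end{proof}

\subsection{Uniqueness (proof of Theorem \ref{T2})}
(i) We use an $H^{-1}$ estimate, as in \cite{BS}. Let $u$ and $v$ be bounded solutions with the same datum, and let $\nabla v\in L^1(0,T;L^\infty)$. Put $w=u-v$ and $\phi=(1-\Delta)^{-1}w$, so that $\nabla\phi$ is bounded. Then
\[
\frac12\ddt\|\phi\|_{H^1}^2+\int\cD=\int\phi\,(u^m-v^m)-\int\big(w\,\nabla K*v+v\,\nabla K*w+w\,\nabla K*w\big)\cdot\nabla\phi .
\]
Since $|u^m-v^m|\le C\cD^{1/2}$, the first integral on the right is at most $\frac14\int\cD+C\|\phi\|_2^2$. We estimate the three remaining terms in turn.

In the first, substitute $w=\phi-\Delta\phi$ and integrate by parts. This gives the bound $C(1+\|\nabla v\|_\infty)\|\phi\|_{H^1}^2$.

The second equals $\int(K*w)(\nabla v\cdot\nabla\phi+v\phi-vw)$. Here $\|K*w\|_2\le C\|\phi\|_{H^1}$ by \textbf{H1}--\textbf{H2}, and $\|vw\|_2^2\le\|v\|_\infty^{3-m}\int\cD$ because $m\le3$. So it is at most $\frac14\int\cD+C(1+\|\nabla v\|_\infty)\|\phi\|_{H^1}^2$.

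For the third let $q=\frac{m+1}{m-1}$, and note that $q\ge2$ and $|w|^{m+1}\le\cD$. The term is at most
\[
C\|w\|_{m+1}^2\|\nabla\phi\|_q\le\frac14\int\cD+C\|\nabla\phi\|_q^q\le\frac14\int\cD+C\|\nabla\phi\|_2^2 .
\]
Gr\"onwall's lemma gives $w=0$.

(ii) For a regular solution let $X=\sup_{t\le T}\sqrt t\,\|\nabla u(t)\|_\infty$. On $[t/2,t]$ the drift has Lipschitz constant at most $CX/\sqrt t$. Lemmas \ref{L:apriori} and \ref{L:lip} give $X^2\le C(X+1)$. The resulting bound on $X$ passes to the limit in Section \ref{ss:ex}, and (i) applies. \qed

\section{The Top-Hat Kernel on the Torus}\label{s:torus}

The equation is now $u_t=(u^m)_{xx}+(uJu)_x$. The operator $J$ is skew-adjoint, annihilates $\rho$-periodic functions, and commutes with multiplication by them. We denote by $\ub$ the $\rho$-periodic solution of $\ub_t=(\ub^m)_{xx}$ with datum $u_0$. It solves \eqref{eq}.

\subsection{Uniqueness (proof of Theorem \ref{T3}(i))}
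For $m>1$ the solution $\ub$ exists for every measure datum, and $\|\ub(t)\|_\infty\le C(1+t^{-1/(m+1)})$; see \cite{Va}. Let $u$ be another solution, let $w=u-\ub$, and let $W$ be the primitive of $w$ with mean zero. Then $W$ is bounded in ${\rm BV}$, so $\|W(t)\|_2\to0$ as $t\to0$. With $\cD$ formed from $u$ and $\ub$, and $q=\frac{m+1}{m-1}\ge2$,
\[
\frac12\ddt\|W\|_2^2+\int\cD=\int W\big(J(\ub w)+wJw\big)\le C\|W\|_2\|\ub w\|_2+C\|W\|_q\|w\|_{m+1}^2 .
\]
As in the previous proof, $\ddt\|W\|_2^2\le C(1+\|\ub\|_\infty^{3-m})\|W\|_2^2$. The coefficient is integrable because $\frac{3-m}{m+1}<1$. Hence $W=0$. \qed

\begin{remark}
If $m\le1$ and $u,v\le H$, then $\cD\ge mH^{m-1}(u-v)^2$, and the same energy method shows that bounded solutions on $\T_L$ are unique. So the data in \textup{(b)} and \textup{(c)} must be unbounded.
\end{remark}

\subsection{The periodic solution at small times}
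From now on we are in case (a), (b) or (c). In case (b) put $\beta=-1$. Define
\[
\gamma=\beta(m-1)\in[0,2),\qquad\ell(t)=t^{\frac1{2-\gamma}},\qquad\theta=\frac{\beta(m-3)}{2(2-\gamma)} .
\]
Then $\theta>\frac12$ in cases (a) and (c), and $\theta=\frac12$ in case (b).

We use the following facts about $v_t=(v^m)_{xx}$ on $\R$, from \cite{BCP} for $m>1$ and \cite{HP} for $m<1$; see also \cite{Va}. Consider nonnegative data in $L^1_{loc}$, which for $m>1$ are bounded by $C(1+|x|)^\beta$ with $\beta<\frac2{m-1}$. Each has a unique global nonnegative solution, continuous for $t>0$, and comparison holds. If such data converge in $L^1_{loc}$, with a common $C$, the solutions converge locally uniformly for $t>0$. Solutions are smooth where positive, and nontrivial ones are positive everywhere if $m<1$.

By uniqueness, the solution with datum $M|x|^\beta$ has the form $\ell^\beta U(x/\ell)$. Both this solution and $\ub$ are even. By the maximum principle for the derivative they are monotone in $|x|$, on $\R$ and on $I=[-\rho/2,\rho/2]$ respectively. They increase if $\beta>0$ and decrease if $\beta<0$.

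In case (a), comparison with a Barenblatt solution shows that $\ell^\beta U(0)$ is positive for large $t$. So $U>0$ in cases (a) and (c). The rescaled data $\ell^{-\beta}u_0(\ell y)$ converge to $M|y|^\beta$ as $\ell\to0$. Stability and parabolic regularity therefore give
\begin{equation}\label{selfsim}
\ell^{-\beta}\ub(t,\ell y)\to U(y)\ \text{ in }C^\infty_{loc}(\R)\text{ as }t\to0,\qquad mU(0)^{m-2}U''(0)=\frac\beta{2-\gamma}.
\end{equation}
The identity is the equation for $U$ at $y=0$. In case (b), $\ub$ is a periodised heat kernel, and all of this holds with $U(y)=M(4\pi)^{-1/2}e^{-y^2/4}$. In every case $\ub$ is smooth and positive for small $t>0$.

Let $2\kappa=\|J\|$, which is positive because $0<R<L/2$. For $x\in I$ define
\begin{gather*}
a=m\ub^{m-1},\qquad A=\frac\ub{2a},\qquad\Phi=\int_0^xA,\qquad V=\Phi_t-\frac12\ub_x,\\
P=4\kappa^2aA^2=\frac{\kappa^2}m\ub^{3-m},\qquad\lambda(t)=P(t,0).
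\end{gather*}
In all three cases $a$ is nondecreasing and $P$ is nonincreasing in $|x|$.

\begin{lemma}\label{L:scales}
Let $0<\eta<1\le Y$. In case \textup{(b)} let $M$ be large, depending on $\eta$, $Y$ and $\kappa$. There are functions $g(t)$ and $\sigma(t)$, each a positive constant times a power of $t$ whose exponent depends only on $m$ and $\beta$, such that the following holds for small $t$. We have $Y\sigma<\rho/2$ and
\begin{equation}\label{sc1}
1/t+|\sigma'|/\sigma\le\eta g\le\eta^2\lambda,
\end{equation}
and at $x=\sigma y$ with $|y|\le Y$,
\begin{equation}\label{sc2}
\Big|\frac a{g\sigma^2}-1\Big|+\frac{|a_x|}{g\sigma}+\Big|\frac{\lambda-P}g-y^2\Big|+\frac{|V|}g\le\eta .
\end{equation}
\end{lemma}

\begin{proof}
Let $a_*=mU(0)^{m-1}\ell^2/t$ and $\lambda_*=\frac{\kappa^2}mU(0)^{3-m}t^{-2\theta}$. By \eqref{selfsim}, these are the leading terms of $a(t,0)$ and $\lambda(t)$. Set
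\[
g=(\theta\lambda_*/t)^{1/2},\qquad\sigma^2=a_*/g,\qquad h=1/(tg).
\]
Then $g/\lambda_*=\theta h$ and $\sigma^2/\ell^2=mU(0)^{m-1}h$.

In cases (a) and (c), $h\to0$ as $t\to0$. This gives \eqref{sc1} and $\sigma=o(\ell)$. On $|x|\le Y\sigma$, \eqref{selfsim} and evenness give
\[
a=a_*(1+o(1)),\qquad|a_x|\le Ca_*|x|/\ell^2,\qquad P_{xx}=-\frac{2\theta\lambda_*}{ta_*}(1+o(1))=-\frac{2g}{\sigma^2}(1+o(1)).
\]
So the first three terms in \eqref{sc2} tend to zero. The equation gives $|\ub_t|\le C\ell^\beta/t$ on this set, whence $|A_t|+|\ub_{xx}|\le C\ell^{\beta-2}$ and $|V|\le C|x|\ell^{\beta-2}$. As $g$ is a constant multiple of $\ell^{\beta-1}$, we get $|V|/g\le CY\sigma/\ell\to0$.

In case (b), $a=1=g\sigma^2$ and $V=0$, while $h=\sqrt{8\pi}/(\kappa M)$ is constant. As $t\to0$, the quotient $(\lambda-P)/g$ tends uniformly to $\frac2h(1-e^{-hy^2/2})=y^2+O(hY^4)$. It remains to take $M$ large.
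\end{proof}

We also need the spectral gap of a truncated harmonic oscillator. The proof is the usual localisation argument; see \cite{Si}.

\begin{lemma}\label{L:osc}
For every $\eta>0$ there are $Y\ge4$ and $\varphi_0\in C_c^\infty(-Y,Y)$ with $\|\varphi_0\|_2=1$ and $\|\varphi_0''-y^2\varphi_0+\varphi_0\|_2\le\eta$, such that
\[
\int|f'|^2+\min(y^2,Y^2)|f|^2\ge(3-\eta)\int|f|^2-2\Big|\int\varphi_0f\Big|^2
\]
for all vector-valued $H^1$ functions $f$ on any interval containing $[-Y,Y]$. The $L^2$ norms of $\varphi_0''$ and $(1+|y|)\varphi_0'$ are bounded independently of $\eta$.
\end{lemma}

\begin{proof}
Take smooth functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ is supported in $(-Y,Y)$ and equals $1$ on $[-Y/2,Y/2]$, and $|\chi_i^{(j)}|\le CY^{-j}$ for $j\le2$. Let $\psi=\pi^{-1/4}e^{-y^2/2}$ and $\varphi_0=\chi_1\psi/\|\chi_1\psi\|_2$. We have
\[
\int|f'|^2\ge\sum_i\int|(\chi_if)'|^2-CY^{-2}\int|f|^2 .
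\]
The operator $-\p_y^2+y^2$ has ground state $\psi$ and lowest eigenvalues $1$ and $3$. So $\chi_1f$ contributes at least $3\|\chi_1f\|_2^2-2|\int\varphi_0f|^2$. On the support of $\chi_2$ the potential is at least $4$. Take $Y$ large.
\end{proof}

\subsection{The instability estimate}
Let $u=\ub+w$ be a smooth nonnegative solution on $[\delta,\tau]\subset(0,T]$. We write $w=W_x$, where $W$ is periodic and evolves by
\begin{equation}\label{W}
W_t=(u^m-\ub^m)_x+uJu=(aW_x)_x+\ub JW_x+\cN,\qquad\cN=(rw)_x+wJw .
\end{equation}
Here $r=(u^m-\ub^m)/w-a$. It vanishes if $m=1$, and $|r|\le C\ub^{m-2}|w|$ wherever $|w|\le\ub/2$.

Identify a function $f$ on $\T_L$ with the map $x\mapsto(f(x+k\rho))_{k=0}^{N-1}$ from $I$ to $\R^N$. Then $J$ becomes a real antisymmetric matrix. Let $\Pi$ be the orthogonal projection onto the eigenspace of $-J^2$ with eigenvalue $4\kappa^2$. The other eigenvalues are at most $4\kappa^2(1-\nu)$ for some $\nu>0$. With $Y$ and $\varphi_0$ from Lemma \ref{L:osc}, define
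\[
Z=e^{\Phi J}W,\qquad\varphi=\sigma^{-1/2}\varphi_0(x/\sigma),\qquad\bq(t)=\int_I\varphi\,\Pi Z,\qquad\Psi_s=s|\bq|^2-\|W\|_2^2 .
\]
The matrix $e^{\Phi J}$ is orthogonal, so $|\bq|\le\|Z\|_2=\|W\|_2$.

We call a quantity \emph{tame} if it is at most $t^{-k}$ on $(0,T]$, with $k$ depending only on $m$ and $\beta$. Constant factors, including those that depend on $M$ and $\eta$, are absorbed by increasing $k$ by one and decreasing $T$. By monotonicity and \eqref{selfsim}, the functions $\ub$, $a$, $1/a$, $A$ and $1/\sigma$ are tame. So are $|A_x|$ and $1/\ub$ on the support of $\varphi$. If $m\ne1$, then $1/\ub$ is tame everywhere.

\begin{lemma}\label{L:cone}
There is $k_1=k_1(m,\beta)>0$ with the following property, provided that $\eta$ is small, depending on $J$, and $T$ is then small. If $\|w\|_\infty\le t^{k_1}$ on $[\delta,\tau]$, then for $s\in\{\frac32,2\}$,
\[
\Psi_s'\ge\mu_s\Psi_s\quad\text{on }[\delta,\tau],\qquad\text{where }\mu_s(t)\ge\lambda(t).
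\]
\end{lemma}

\begin{proof}
We take $k_1$ so large that $|w|\le\ub/2$ on the support of $\varphi$, and everywhere if $m\ne1$. Brackets denote the scalar product of $L^2(\T_L)$.

\emph{Step 1: the norm.} Multiply \eqref{W} by $W$ and integrate over $\T_L$. Using $Z_x=e^{\Phi J}(W_x+AJW)$ to complete the square, we find
\[
\frac12\ddt\|W\|_2^2=\int_I\big(-a|Z_x|^2+aA^2|JZ|^2\big)+\langle\cN,W\rangle .
\]
If $3\eta\le\nu$, then \eqref{sc1} gives
\[
aA^2|JZ|^2\le P|\Pi Z|^2+(\lambda-3g)|Z-\Pi Z|^2 .
\]
By \eqref{sc2} and monotonicity, $a\ge(1-\eta)g\sigma^2$ and $\lambda-P\ge g(\min(y^2,Y^2)-\eta)$ on all of $I$. Lemma \ref{L:osc} then yields
\[
\int_I(1-\eta)a|\Pi Z_x|^2+(\lambda-P)|\Pi Z|^2\ge(3-8\eta)g\|\Pi Z\|_2^2-2g|\bq|^2 .
\]
Consequently
\begin{equation}\label{E1}
\frac12\ddt\|W\|_2^2\le(\lambda-3g+8\eta g)\|W\|_2^2+2g|\bq|^2-\eta\int_Ia|Z_x|^2+\langle\cN,W\rangle .
\end{equation}

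\emph{Step 2: the projection.} Since $2aA=\ub$, equation \eqref{W} becomes
\[
Z_t=(aZ_x)_x-aA^2J^2Z+VJZ+e^{\Phi J}\cN\qquad\text{on }I .
\]
The function $\varphi$ is supported in the interior of $I$, so
\[
\bq'=(\lambda-g)\bq+\int_I\big(\mathcal R+\varphi VJ\big)\Pi Z+\int_I\varphi\,\Pi e^{\Phi J}\cN,
\]
where $\mathcal R=\varphi_t+(a\varphi_x)_x+(P-\lambda+g)\varphi$. In the variable $y$,
\[
\sigma^{1/2}\mathcal R=-\frac{\sigma'}\sigma\Big(\frac{\varphi_0}2+y\varphi_0'\Big)+\frac a{\sigma^2}\varphi_0''+\frac{a_x}\sigma\varphi_0'+(P-\lambda+g)\varphi_0 .
\]
Lemmas \ref{L:scales} and \ref{L:osc} give $\|\mathcal R\|_2+\|\varphi V\|_2\le C\eta g$ with an absolute constant. Let $\phi=\varphi e^{-\Phi J}\bq$, which is a smooth function on $\T_L$. Then, with $C_0$ depending only on $\kappa$,
\begin{equation}\label{E2}
\frac12\ddt|\bq|^2\ge(\lambda-g)|\bq|^2-C_0\eta g\|W\|_2^2+\langle\cN,\phi\rangle .
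\end{equation}

\emph{Step 3: the nonlinear terms.} For $F\in H^1(\T_L)$ we have
\[
|\langle\cN,F\rangle|\le(\|r\|_\infty+2\kappa\|w\|_\infty)\|W_x\|_2\|F\|_{H^1}.
\]
Both $\|W\|_{H^1}^2$ and $\|\phi\|_{H^1}^2$ are bounded by a tame multiple of $\int_Ia|Z_x|^2+\|W\|_2^2$. So we can choose $k_1$, and then $T$, such that
\[
|\langle\cN,W\rangle|+2|\langle\cN,\phi\rangle|\le\eta\int_Ia|Z_x|^2+\eta g\|W\|_2^2 .
\]
Subtract \eqref{E1} from $s$ times \eqref{E2}, and substitute $|\bq|^2=(\Psi_s+\|W\|_2^2)/s$. With $c_s=2(s-1)/s\ge\frac23$ we obtain
\[
\frac12\Psi_s'\ge(\lambda-3g+c_sg)\Psi_s+\big(c_s-(2C_0+9)\eta\big)g\|W\|_2^2 .
\]
For small $\eta$ the last term is nonnegative, and $\mu_s:=2(\lambda-3g+c_sg)\ge\lambda$ by \eqref{sc1}.
\end{proof}

Fix a unit vector $e$ in the range of $\Pi$. We will use the initial perturbations
\begin{equation}\label{seed}
W(\delta)=\varepsilon\,\varphi(\delta)\,e^{-\Phi(\delta)J}e,\qquad\varepsilon\ge0 .
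\end{equation}
They satisfy $|\bq(\delta)|=\|W(\delta)\|_2=\varepsilon$.

\begin{lemma}\label{L:boot}
There is $k_2=k_2(m,\beta)>0$ such that the following holds for small $T$. Assume \eqref{seed} with $\varepsilon\le\delta^{k_2}$. Then $\|w(\delta)\|_{C^1}\le\frac12\delta^{k_1}$. If moreover $\|w\|_\infty\le t^{k_1}$ and $\|W\|_2\le t^{k_2}$ on $[\delta,\tau]$, then $\|w_x\|_2$ is tame and $\|w\|_\infty\le\frac12t^{k_1}$ on $[\delta,\tau]$, uniformly in $\delta$ and $\varepsilon$.
\end{lemma}

\begin{proof}
The $C^2$ norm of \eqref{seed} is $\varepsilon$ times a tame quantity, which gives the first claim for large $k_2$. Under the further assumptions, $u$, $\tilde a=mu^{m-1}$ and $1/\tilde a$ are tame, with exponents independent of $k_2$. Let $v=u^m$ and $E=\|v_x\|_2^2$. From $v_t=\tilde a(v_{xx}+(uJu)_x)$ we get
\[
E'\le-\int\tilde av_{xx}^2+\int\tilde a\,|(uJu)_x|^2 .
\]
Now $E\le\|v\|_2\|v_{xx}\|_2$ and $\|(uJu)_x\|_2\le4\kappa\|u\|_\infty\|v_x/\tilde a\|_2$. Hence
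\[
E'\le-t^kE^2+t^{-k}E\qquad\text{for some }k=k(m,\beta).
\]
If $t\ge2\delta$, integration over $[t/2,t]$ gives $E(t)\le C(t^{-2k}+t^{-k-1})$, whatever the value of $E(t/2)$. The same argument applies to $\ub$, so $\|\ub_x\|_2$ is tame. Therefore $E(\delta)$ is tame, and for $t\le2\delta$ we have $E(t)\le\max(E(\delta),Ct^{-2k})$. Thus $\|w_x\|_2$ is tame, with an exponent independent of $k_2$. Finally $\|w\|_\infty\le C\|W\|_2^{1/4}\|w_x\|_2^{3/4}$, and we take $k_2$ large.
\end{proof}

\subsection{A continuum of solutions (proof of Theorem \ref{T3}(ii))}
The exponents $k_1$ and $k_2$ depend only on $m$ and $\beta$. Fix $\eta$ as in Lemma \ref{L:cone}, with $\eta^{-2}>2k_2$, so that $\lambda>2k_2/t$ by \eqref{sc1}. This determines $Y$ and, in case (b), a lower bound for $M$. Then take $T$ small. Fix also $\xi\in(0,\frac13]$.

For $0<\delta<T$ and $0\le\varepsilon\le\sqrt\xi\,\delta^{k_2}$, the datum $\ub(\delta)+W_x(\delta)$ given by \eqref{seed} is smooth and positive. The operator $J$ is bounded on H\"older spaces, so standard quasilinear theory \cite{LSU,Lu} applies. There is a unique positive smooth solution, which depends continuously on $\varepsilon$. It persists as long as $\|u\|_{H^1}$ is bounded and $u^{m-1}$ is bounded above and below.

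Suppose that $\Psi_2\le\xi t^{2k_2}$ and $\|w\|_\infty\le t^{k_1}$ on $[\delta,\tau]$. Since $\Psi_{3/2}(\delta)\ge0$, Lemma \ref{L:cone} gives $\Psi_{3/2}\ge0$, and hence $\|W\|_2^2\le3\Psi_2\le t^{2k_2}$. Lemma \ref{L:boot} then improves the bound on $w$. So the solution persists, with
\begin{equation}\label{trap}
\|W\|_2\le t^{k_2},\qquad\|w\|_\infty\le\tfrac12t^{k_1},\qquad\|w_x\|_2\text{ tame},
\end{equation}
for as long as $\Psi_2\le\xi t^{2k_2}$. During this time $t^{-2k_2}\Psi_2$ is strictly increasing if $\varepsilon>0$, by Lemma \ref{L:cone}.

Consider the set of $\varepsilon$ for which the solution exists on $[\delta,T]$ and satisfies $\Psi_2<\xi t^{2k_2}$ throughout. It is relatively open, contains $0$, and does not contain $\sqrt\xi\,\delta^{k_2}$. Take the smallest $\varepsilon$ outside it. By \eqref{trap} and continuous dependence, the corresponding solution $u^\delta$ exists on $[\delta,T]$ and satisfies $\Psi_2\le\xi t^{2k_2}$, with equality at some time. By strict monotonicity that time is $T$.

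By \eqref{trap} and Schauder estimates, a subsequence of $(u^\delta,W^\delta)$ converges in $C^\infty_{loc}((0,T]\times\T_L)$ as $\delta\to0$. The limit satisfies \eqref{W}, \eqref{trap} and $\Psi_2(T)=\xi T^{2k_2}$. Since $\|u-\ub\|_\infty\le t^{k_1}$, it has datum $u_0$, and in case (a) it is continuous up to $t=0$. It is positive because $|w|\le\ub/2$ if $m\ne1$, and by the strong maximum principle if $m=1$.

As $W(t)\to0$ when $t\to0$, equation \eqref{W} determines $W$ from $u$. So different values of $\xi$ give different solutions. We also record that $u(T)\ne\ub(T)$. Otherwise $W(T)$ would be constant, hence in the kernel of $J$, and we would have $\bq(T)=0$ and $\Psi_2(T)\le0$. \qed

\section{The Top-Hat Kernel on the Line}\label{s:line}

\subsection{Linear diffusion (proof of Theorem \ref{T4}(i))}
Put $\hat\alpha=\alpha/(2R)$. Consider the open Volterra lattice
\begin{equation}\label{volt}
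f_k'=\hat\alpha f_k(f_{k+1}-f_{k-1})\quad\text{on }[0,1],\qquad|k|\le N,
\end{equation}
with $f_k=0$ for $|k|>N$. Here $N$ is a free integer. The functional in the next proof is an open-chain version of the free energy of the ABC model \cite{CDE}.

\begin{lemma}\label{L:volt}
For some $N$, system \eqref{volt} has two different positive solutions $f$ and $\tilde f$ with $\int_0^1f_k=\int_0^1\tilde f_k$ for all $k$.
\end{lemma}

\begin{proof}
Fix $M>4\pi/|\hat\alpha|$, and let $f$ be the solution with $f_k(0)=M$ for $|k|\le N$. The symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt{f_k}$ has constant spectrum along \eqref{volt}; see \cite{Mo}. Its norm is initially at most $2\sqrt M$, so $0<f_k\le4M$.

The functions $e_j=\max_{|k|\le j}|f_k-M|$ satisfy $e_j(z)\le8|\hat\alpha|M\int_0^ze_{j+1}$ for $j<N$, and $e_N\le3M$. Thus $e_1\le3M(8|\hat\alpha|M)^{N-1}/(N-1)!$. We choose $N$ so large that $f_0,f_1\ge M/2$ on $[0,1]$.

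Among nonnegative $(h_k)$ with $\int_0^1h_k=\int_0^1f_k$, minimise
\[
\sum_k\int_0^1h_k\log h_k+\hat\alpha\sum_k\iint_{z<z'}h_k(z)h_{k+1}(z')\,{\rm d}z\,{\rm d}z' .
\]
The entropy gives weak compactness in $L^1$, and the second term is weakly continuous. So a minimiser $\tilde f$ exists. Each $\tilde f_k$ minimises the entropy plus a bounded potential, and is therefore proportional to
\[
\exp\Big(-\hat\alpha\int_z^1\tilde f_{k+1}-\hat\alpha\int_0^z\tilde f_{k-1}\Big).
\]
Hence $\tilde f$ solves \eqref{volt}. Now perturb $f_0$ in the direction $\cos2\pi z$ and $f_1$ in the direction $-{\rm sign}(\hat\alpha)\sin2\pi z$. The second variation is at most $\frac2M-\frac{|\hat\alpha|}{2\pi}<0$. So $f$ is not a minimiser, and $f\ne\tilde f$.
\end{proof}

Let $G$ be the heat kernel and $\Gamma(t,x)=\int_{-\infty}^xG$. Define
\[
v_k=Gf_k(\Gamma),\qquad v(t,x)=\sum_kv_k(t,x-kR).
\]
Then $0<v\le Ct^{-1/2}$, and $v(t)\to u_0:=\sum_k(\int_0^1f_k)\,\delta_{kR}$ as $t\to0$. Since $\Gamma_t=\Gamma_{xx}$, the primitive $\int_0^\Gamma f_k$ of $v_k$ satisfies
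\[
(\p_t-\p_x^2)\int_0^\Gamma f_k=-G^2f_k'(\Gamma)=-\hat\alpha v_k(v_{k+1}-v_{k-1}).
\]
It follows that $v_t=v_{xx}+(vJv+\mathcal E)_x$. The error $\mathcal E$ is bounded by a finite sum of products $CG(t,x-jR)G(t,x-kR)$ with $j\ne k$. In particular $\|\mathcal E\|_2\le Ce^{-c/t}$.

Let $u^\delta$ solve \eqref{eq} with $u^\delta(\delta)=v(\delta)$. The bound $\|\p_xG(t)\|_2=Ct^{-3/4}$ and Duhamel's formula show that $u^\delta$ exists as long as its $L^2$ norm is bounded. The usual bootstrap shows that this norm controls all its derivatives at later times. The solution is positive and conserves mass. Write $w=u^\delta-v=W_x$, where $W(\delta)=0$ and
\[
W_t-W_{xx}=F:=vJw+wJv+wJw-\mathcal E .
\]
Integration by parts gives $\|w\|_4^2\le3\|W\|_\infty\|w_x\|_2$, so
\[
\|F\|_2\le Ct^{-1/2}\|w\|_2+C\|W\|_{H^1}\|w_x\|_2+\|\mathcal E\|_2 .
\]
Also $\ddt\|W\|_{H^1}^2+\|w_x\|_2^2\le\|W\|_2^2+2\|F\|_2^2$. As long as $\|W\|_{H^1}$ stays below a fixed small constant, we therefore have
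\[
\ddt\|W\|_{H^1}^2+\frac12\|w_x\|_2^2\le\frac Ct\|W\|_{H^1}^2+Ce^{-c/t},\qquad\text{and so}\qquad\|W\|_{H^1}\le Ce^{-c'/t}.
\]
This closes on $[\delta,T]$ for a small $T$ independent of $\delta$. Letting $\delta\to0$ along a subsequence, we get a smooth solution $u$ with $\|u-v\|_2\le Ce^{-c'/t}$. It has datum $u_0$, and it is positive by the strong maximum principle.

Starting from $\tilde f$ we obtain $\tilde v$ and $\tilde u$ with the same datum. Since $\|v-\tilde v\|_2\ge ct^{-1/4}$ for small $t$, we conclude that $u\ne\tilde u$. \qed

\subsection{Degenerate diffusion (proof of Theorem \ref{T4}(ii))}
We cut the periodic solutions down to finite mass, keeping a shrinking window around each point of vacuum. Take case (a) with $L=4R$ and $M=1$, so that $\zeta={\rm dist}(\cdot,R\Z)$. Choose $\beta$ so close to $\frac1{m-2}$ that $4\theta<\frac{17}8$. Let $k=2\max\zeta^\beta$, and let $T\le T_0$ be small, with $T_0$ from Lemma \ref{L:short}. Let $u$ denote either $\ub$ or one of the solutions of Section \ref{s:torus}, regarded as a periodic function on $\R$. In both cases $|u-\ub|\le\ub/2$.

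\emph{Step 1: a weight.} We claim that $\ub\ge c\max(\zeta,\ell)^\beta$. The bound by $c\ell^\beta$ follows from \eqref{selfsim} and monotonicity. If $\zeta(x)\ge\ell$, that is $t\le\zeta(x)^{2-\gamma}$, place below the datum a Barenblatt solution centred at $x$, with radius $\zeta(x)/2$ and height $(\zeta(x)/2)^\beta$. By scaling, its central value stays above $c\zeta(x)^\beta$ up to time $\zeta(x)^{2-\gamma}$. This proves the claim.

With $\varrho=\zeta^2+\sqrt t$ and $\Sigma=\varrho^{-1/8}$ we now have
\[
\ub^{3-m}\le C\varrho^{-4\theta},\qquad\Sigma_x^2\le\varrho^{-5/4},\qquad-\Sigma_t\ge\tfrac1{16}\varrho^{-17/8}.
\]
Hence, for every constant $C$,
\begin{equation}\label{HJ}
\Sigma_t+C\big(1+\Sigma_x^2+\ub^{3-m}\big)\quad\text{is bounded above on }(0,T]\times\R .
\end{equation}
Set $\omega=e^{\Sigma-|x|}$. Note that $\omega(x\pm R)\le e^R\omega(x)$.

\emph{Step 2: truncation.} For $S\ge1$ choose a continuous $\chi:\R\to[0,1]$ that equals $1$ where $|x|\le S$ or $\zeta\le16x^{-4}$, and vanishes where both $|x|\ge S+1$ and $\zeta\ge32x^{-4}$. Then $\int(1+x^2)\chi<\infty$. On $\{\chi<1\}$ we have $\Sigma\le\zeta^{-1/4}\le|x|/2$, so
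\begin{equation}\label{tail}
\int\omega\,(1-\chi)\le4e^{-S/2}.
\end{equation}
Let $v$ be the solution constructed in Section \ref{ss:ex}, started at time $\delta$ from $\chi u(\delta)$. By Lemma \ref{L:short}, $v\le3k$ on $[\delta,T]$. For this reason no constant in Step 3 depends on $S$ or $\delta$.

\emph{Step 3: stability.} Let $w=v-u$ and $\cD=(v^m-u^m)w$, and define
\[
X(t)=\int_\delta^t\big((v^m-u^m)_x+vJv-uJu\big)\,{\rm d}s,\qquad\text{so that }X_x=w-w(\delta).
\]
We have $|v^m-u^m|\le C\cD^{1/2}$. Since $m>3$ and $\max(u,v)\ge c(\ub+|w|)$, inequality \eqref{diss} gives
\[
\cD\ge c\,\ub^{m-3}(\ub|w|+w^2)^2 .
\]
Moreover $|Ju|=|J(u-\ub)|\le C\ub$, and $\ub$ is $R$-periodic. Therefore
\[
|vJv-uJu|=|uJw+wJu+wJw|\le C\ub^{\frac{3-m}2}\sum_{|j|\le1}\cD^{1/2}(\cdot+jR).
\]
Multiply the equation for $X$ by $\omega X$, integrate by parts and use Young's inequality. This gives
\[
\ddt\int\omega X^2+\int\omega\cD\le\int\omega X^2\Big(\Sigma_t+C\big(1+\Sigma_x^2+\ub^{3-m}\big)\Big)+C\int\omega|w(\delta)| .
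\]
By \eqref{HJ}, \eqref{tail} and Gr\"onwall's lemma, $\int e^{-|x|}X(T)^2\le Ce^{-S/2}$. On $[-S,S]$ we have $X_x=w$. So for every $\psi\in C_c^\infty(\R)$ and all large $S$,
\begin{equation}\label{close}
\Big|\int\psi\,(v(T)-u(T))\Big|\le C_\psi e^{-S/4}.
\end{equation}

\emph{Step 4: conclusion.} Fix $S$ and let $\delta\to0$. The data $\chi u(\delta)$ converge to $\chi\zeta^\beta$ in $L^1\cap L^\infty$. The bounds of Lemma \ref{L:apriori} are uniform in $\delta$, so the compactness argument of Section \ref{ss:ex} applies to $v(\delta+\cdot)$. We obtain a global bounded solution with datum $\chi\zeta^\beta$ that satisfies \eqref{close}.

Do this once for $\ub$ and once for a solution $u$ with $u(T)\ne\ub(T)$. Choose $\psi$ with $\int\psi\,(u(T)-\ub(T))\ne0$, and then take $S$ large. The two resulting solutions have the same datum and differ at time $T$. \qed

\section{The General $n$-Species System}\label{s:sys}

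Bounded solutions of \eqref{sys} are defined componentwise.

\begin{theorem}\label{T5}
Suppose that every $K_{ij}$ satisfies \textup{\textbf{H1}--\textbf{H2}}. Then Theorems \ref{T1} and \ref{T2} hold for \eqref{sys}, with no relation between the kernels and no restriction on the masses.
\end{theorem}

\begin{proof}
Let $b_i=\sum_j\nabla K_{ij}*u_j$. Define $G_i$ and $E_i$ as in Lemma \ref{L:apriori}, with a common level $k$, and put $G=\sum_iG_i$. Estimate \eqref{bsplit} becomes $\|b_i\|_\infty\le C(k+G)$. Also $\sum_iD_iE_i\ge ck^{m-1}G^2$. Neither $c$ nor $C$ depends on $k$, and
\[
\ddt\sum_i\int h(u_i)\le-ck^{m-1}G^2+C(k+G)G .
\]
For large $k$ this bounds every $b_i$ in $L^2(0,T;L^\infty)$. The rest of Lemma \ref{L:apriori} and the compactness argument apply to each component separately.

For weak-strong uniqueness, sum the $H^{-1}$ identities over $i$. The terms $w_i\nabla K_{ij}*v_j$ and $v_i\nabla K_{ij}*w_j$ are estimated as before, and the second needs only the dissipation of the $i$th species. The remaining terms are at most $C\|w_i\|_{m+1}\|w_j\|_{m+1}\|\nabla\phi_i\|_q$, and Young's inequality absorbs them into the total dissipation.

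Finally, Lemma \ref{L:lip} holds for an arbitrary drift, so it applies to each $u_i$ after rescaling time by $D_i$. The quantity $X=\max_i\sup_{t\le T}\sqrt t\,\|\nabla u_i(t)\|_\infty$ again satisfies $X^2\le C(X+1)$, and uniqueness in the range \eqref{range} follows.
\end{proof}

\end{document}
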